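# The exact tail of the subcritical parking time on $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the parking model on $\mathbb Z^d$ with car density $p<1/2$, and let $\tau$ be the parking time of the car at the origin. We prove that $t^{-d/(d+2)}\log\mathbb P(\tau>t)$ converges in every dimension and at every subcritical density, and we compute the limit. The error term is of surface order, up to logarithms. We also show that a car conditioned to stay unparked spends almost all of its time in a ball in which the initial density of cars is asymptotically $1/2$.

## 1. Introduction

Each site $x\in\mathbb Z^d$ independently holds a car ($\eta(x)=1$) with probability $p$, or a vacant spot ($\eta(x)=-1$) with probability $q=1-p$. Cars perform independent discrete-time simple random walks. A car that reaches a vacant spot parks there forever, with ties broken by independent uniform variables. Let $\tau$ be the parking time of the car at the origin, with $\tau=0$ if there is no such car. The model was introduced in [DGJLS], and its critical density is $1/2$.

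### Previous results

Damron, Lyu and Sivakoff [DLS] proved
$$\exp(-Ct^{d/(d+2)})\le \mathbb P(\tau>t)\le \exp(-ct^{d/(d+2)})\tag{1}$$
for all $0<p<1/2$ when $d=1$, and for $0<p<\frac12\big(1-\sqrt{1-(de)^{-2}}\big)$ when $d\ge2$.

The best previous result I know of is due to Bou-Rabee and Panagiotis [BP, Theorem 1.1]. They proved (1) for all $d$ and all $0<p<1/2$, and also for more general i.i.d. initial laws, which are not considered here. Their constants do not match, so their theorem does not give the existence of a limit. Their lower bound requires every site visited by the car to hold a car initially, and then applies the Donsker–Varadhan theorem [DV].

### New results

Let $v_d$ be the volume of the unit ball of $\mathbb R^d$, and let $\lambda_d$ be the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$ in that ball. Put
$$I=-\log\big(2\sqrt{pq}\big),\qquad J_t(r)=Iv_dr^d+\frac{t\lambda_d}{r^2}.$$
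The function $J_t$ is minimized at $r=R$, and its minimum is $\kappa t^{d/(d+2)}$, where
$$R=\Big(\frac{2\lambda_d\,t}{dIv_d}\Big)^{\frac1{d+2}},\qquad 
\kappa=\frac{d+2}{2}\,(Iv_d)^{\frac2{d+2}}\Big(\frac{2\lambda_d}{d}\Big)^{\frac d{d+2}}.$$
Define the error scale
$$\Psi=\begin{cases}\log t,& d=1,\\ t^{\frac{d-1}{d+2}}(\log t)^2,& d\ge2.\end{cases}$$

**Theorem 1.** For every $d\ge1$ and $p\in(0,1/2)$ there is $C<\infty$ such that, for all integers $t\ge2$,
$$\Big|\log\mathbb P(\tau>t)+\kappa\,t^{\frac d{d+2}}\Big|\le C\Psi .$$
In particular, $t^{-d/(d+2)}\log\mathbb P(\tau>t)\to-\kappa$.

For $d=1$ we have $\kappa=\frac32(\pi I)^{2/3}$, and the tail is determined up to a polynomial factor. In every dimension, $\kappa$ is asymptotic to a constant times $(1-2p)^{4/(d+2)}$ as $p\uparrow1/2$. The lower bound in [BP] corresponds to replacing $I$ by the strictly larger number $\log(1/p)$, so the strategy behind it is never optimal.

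The number $I$ is the relative entropy of density $1/2$ with respect to density $p$. The next theorem shows that the optimal strategy does create a region of critical density.

**Theorem 2.** Let $d\ge1$, $p\in(0,1/2)$ and $\alpha=(\Psi/R^d)^{1/2}$, so that $\alpha\to0$ as $t\to\infty$. There is $C<\infty$ such that, conditionally on $\tau>t$, the following holds with probability tending to one. There is a Euclidean ball of radius $R$ whose set $B$ of lattice points satisfies:

1. the initial proportion of cars in $B$ is within $C\alpha$ of $1/2$;
2. the car from the origin spends at most $C\alpha^{1/d}t$ of its first $t$ steps outside $B$.

### Method

The main new estimate is Proposition 4. It says that an arbitrary set $A$ ends up with no vacant spot with probability at most $e^{-I|A|}$, up to a boundary correction. The difficulty is that cars from outside can help to fill $A$. We control their number by releasing the outside cars in subcritical avalanches from uniformly chosen sites, and by using the reversibility of the walk.

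A Faber–Krahn inequality with a boundary penalty (Lemma 7) turns this estimate into the upper bound. The lower bound combines a change of measure with the counting argument of Lawler, Bramson and Griffeath [LBG] for internal DLA.

The number $2\sqrt{pq}$ already occurs in the busy-subgraph bound of [DGJLS, DLS]. There it is multiplied by the entropy of lattice animals, which is the source of the restriction on $p$ in [DLS].

### Notation

Constants $c,C$ depend only on $d$ and $p$. Since $\mathbb P(\tau>t)>0$ for every $t$, we may assume that $t$ is large. Put
$$\chi=\kappa t^{d/(d+2)}\asymp R^d,\qquad \Lambda=[-2t,2t]^d\cap\mathbb Z^d,\qquad g=\begin{cases}\log t,&d=2,\\1,&d\ne2.\end{cases}$$
For $A\subset\mathbb Z^d$, let $\partial A$ be the set of edges with exactly one endpoint in $A$, and let $\eta(A)=\sum_{x\in A}\eta(x)$. We write $|\cdot|$ for both cardinality and Lebesgue measure. We write $B(x,r)$ for the set of lattice points at Euclidean distance less than $r$ from $x$, and $X[0,t]=\{X_0,\dots,X_t\}$.

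For $d\ge2$ we use the standard bound $G_\Lambda(x,x)\le Cg$ for the Green function of the walk killed on leaving $\Lambda$; see [LL].

## 2. Reduction to a walk in the filled set

The *process in $\Lambda$* is the parking process started from $\eta|_\Lambda$ in which cars that leave $\Lambda$ are deleted. We also allow empty sites, with $\eta(x)=0$. Let $\xi_s(x)$ be the number of unparked cars minus the number of vacant spots at $x$ at time $s$. Then
$$\xi_{s+1}(x)=\min(\xi_s(x),0)+\#\{\text{cars stepping to }x\text{ at time }s+1\}.$$
The process in $\Lambda$ almost surely reaches a final configuration $\xi_\infty\le0$. Its *filled set* is
$$D=\{x\in\Lambda:\xi_\infty(x)=0\}.$$
Let $D^0$ be the filled set when $\eta(0)$ is replaced by $0$. We use two standard facts.

*Monotonicity.* Couple two processes by giving the $i$th car at each space-time point the same step. The recursion then preserves the pointwise order. In the same way, the process in $\Lambda$ is dominated on $\Lambda$ by the process on $\mathbb Z^d$.

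*The abelian property* ([DF]; see also [R]). Give each site a stack of independent uniformly chosen neighbours. To *topple* a site of positive value is to send one unit to the next neighbour in its stack. Topple the sites of a finite set until none of them has positive value. This procedure terminates almost surely, and its outcome does not depend on the order of the topplings.

Each round of the parking process is a sequence of topplings. We may therefore sample $(\eta,D)$ by moving cars one at a time, in any order that does not look at future steps. During any sequence of topplings,
$$\min(\xi(x),0)\text{ never decreases, and }\textstyle\sum_{x\in\Lambda}\xi(x)\text{ never increases.}\tag{2}$$

**Lemma 3.** Let $X$ be a simple random walk from $0$, independent of $(\eta,D,D^0)$.

(a) There is a coupling with the parking process on $\mathbb Z^d$ such that, on $\{\tau>t\}$, the car from the origin follows $X$ up to time $t$ and $X[0,t]\subseteq D$.

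(b) $\mathbb P(\tau>t)\ge p\,|\Lambda|^{-1}\,\mathbb P(X[0,t]\subseteq D^0)$.

*Proof.* (a) Give each car its own walk and tie-breaking variables, and let $X$ be the walk assigned to the origin. By induction, the processes in $\Lambda$ and on $\mathbb Z^d$ agree at time $s$ on $[-2t+s,2t-s]^d$. So $\{\tau>t\}$ is the same event for both.

A car has no influence on the other cars until it parks. Hence, on $\{\tau>t\}$, the process in $\Lambda$ with the origin's car removed has no vacant spot at $X_s$ at time $s$, for each $s\le t$. Thus $X[0,t]\subseteq D^0$.

The pair $(\eta,D^0)$ is independent of $X$. Given this pair, use fresh randomness and monotonicity to sample $D$ so that $D\supseteq D^0$ when $\eta(0)=1$.

(b) By translation invariance, the expected number of unparked cars at a given site of $\mathbb Z^d$ at time $t$ is $\mathbb P(\tau>t)$. By monotonicity, $|\Lambda|\,\mathbb P(\tau>t)$ is therefore at least the probability that the process in $\Lambda$ has an unparked car at time $t$.

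We use the usual one-discrepancy coupling (compare [CRS] and [BP, Section 2]). Let $\xi$ and $\xi'$ be the processes in $\Lambda$ with $\eta(0)=0$ and $\eta(0)=1$ respectively. We keep $\xi'_s=\xi_s+\mathbf 1_{\{Z_s\}}$, with $Z_0=0$, until $Z$ leaves $\Lambda$. Common cars take the same steps.

- If $\xi_s(Z_s)\ge0$, then $\xi'$ has one extra car at $Z_s$. This car, and $Z$ with it, takes the next unused step of $X$.
- If $\xi_s(Z_s)<0$, then the two processes have the same cars, and $Z$ stays put.

Suppose that $X[0,t]\subseteq D^0$. Then $Z_t\in D^0$. If $\xi_t$ has an unparked car, so does $\xi'_t$. Otherwise $\xi_t=\xi_\infty$, so $\xi_t(Z_t)=0$ and $\xi'_t(Z_t)=1$. In both cases $\xi'_t$ has an unparked car. Since $\mathbb P(\eta(0)=1)=p$, (b) follows. ∎

## 3. The cost of filling a set

Let $\theta=\frac12\log(q/p)>0$, so that $\mathbb Ee^{\theta\eta(0)}=e^{-I}$.

**Proposition 4.** For every $A\subseteq\Lambda$,
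$$\mathbb E\big[e^{\theta|\eta(A)|/2};\,A\subseteq D\big]\le\exp\big(-I|A|+Cg|\partial A|\log t\big).$$

Fix $A$ and put $\Omega=\Lambda\setminus A$. Topple only sites of $\Omega$, until none of them has positive value. Let $N$ be the number of cars that enter $A$. It depends only on the signs and stacks in $\Omega$, so it is independent of $\eta(A)$.

Put
$$z=e^{3\theta/2},\qquad \beta=pz+q/z.$$
The strictly convex function $u\mapsto pu+q/u$ equals $1$ at $u=1$ and at $u=e^{2\theta}$. Hence $\beta<1$.

To bound $\mathbb Ez^N$ we first need a random walk estimate.

**Lemma 5.** Let $U\subseteq\Omega$ and $j\ge1$. Let $h_j(x)$ be the probability that a simple random walk from $x$ first leaves $\Omega$ by entering $A$, having visited at most $j$ distinct sites of $U$. Then
$$\sum_{x\in U}h_j(x)\le Cgj|\partial A|.$$

*Proof.* Fix the edge $\{y,a\}$, with $y\in\Omega$ and $a\in A$, through which the walk enters $A$. It suffices to bound its contribution by $Cgj$.

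If $d=1$, the walk visits every site between $x$ and $y$. So at most $j$ starting points $x\in U$ contribute, and each contributes at most $1$.

If $d\ge2$, reverse the paths. The contribution equals
$$\frac1{2d}\,\mathbb E_y\,\#\{m\ge0:\ X[0,m]\subseteq\Omega,\ X_m\in U,\ |X[0,m]\cap U|\le j\}.$$
Only visits to the first $j$ distinct sites of $U$ found by the walk are counted. By the strong Markov property at the first visit to each of these sites, the expectation is at most $j\max_xG_\Lambda(x,x)\le Cgj$. ∎

**Lemma 6.** $\mathbb Ez^N\le\exp(Cg|\partial A|\log t)$.

*Proof.* **Step 1: avalanches.** We stabilize $\Omega$ in a sequence of avalanches, revealing signs only when they are needed. Let $U$ be the set of unrevealed sites at the start of an avalanche; initially $U=\Omega$. Between avalanches, the following will hold:

- no car has entered or left a site of $U$;
- given the past, the signs in $U$ are i.i.d. with their original law;
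- no revealed site of $\Omega$ holds an unparked car.

Choose $x\in U$ uniformly and reveal its sign. If it is a spot, the avalanche ends. Otherwise, put its car in a first-in-first-out queue.

A *move* removes the first car from the queue. That car walks until it enters $A$, leaves $\Lambda$, parks at a revealed vacant spot, or reaches an unrevealed site of $\Omega$. In the last case we reveal that site. If it is a spot, the car parks. If it holds a car, both cars join the queue.

The avalanche ends when the queue is empty. At that point the three properties hold again. When no unrevealed site is left, $\Omega$ has been stabilized.

In Steps 2–4, condition on the past and on $x$, and let $N'$ be the number of cars that enter $A$ during this avalanche. We will show that
$$\mathbb E[z^{N'}-1]\le\sum_{j\ge1}\beta^jh_j(x).\tag{3}$$

**Step 2: stopping at the first entry into $A$.** Consider the queue length plus the number of cars that have entered $A$ in this avalanche. A move that reveals a site changes this quantity by a fresh sign. A move that ends in $A$ leaves it unchanged. Any other move lowers it by one. Since $\beta<1$, the number $z$ raised to this quantity is a nonnegative supermartingale.

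On $\{N'\ge1\}$, let $Q$ be the queue length just before the first move that ends in $A$. The quantity equals $Q$ just after that move, and equals $N'$ at the end of the avalanche. Optional stopping gives
$$\mathbb E[z^{N'}-1]\le\mathbb E[z^Q;\,N'\ge1].\tag{4}$$

**Step 3: separating the genealogy from the walks.** We pad the queue with *ghosts*, which never move and do not affect the cars. Let $\sigma=(\sigma_j)_{j\ge1}$ be i.i.d. copies of $\eta(0)$, independent of the walk steps, and put $S_j=\sigma_1+\dots+\sigma_j$.

Stage 1 reveals $x$ and gives it the sign $\sigma_1$. Stage $j\ge2$ removes the first item of the padded queue, and moves it if it is a car.

- If this reveals a site, give that site the sign $\sigma_j$. Then $1+\sigma_j$ cars join the queue.
- In every other case, add $1+\sigma_j$ ghosts to the queue.

The added items are called the children of the removed item.

Whether stage $j$ reveals a site is decided before $\sigma_j$ is used. So the cars evolve with the same law as in Step 1. As long as the padded queue is nonempty, its length after stage $j$ is $S_j$. The family tree of the items, and the stage at which each item is removed, are functions of $\sigma$ alone.

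Let $E_j$ be the event that stage $j+1$ takes place and moves a car into $A$. Then
$$z^Q\mathbf 1\{N'\ge1\}\le\sum_{j\ge1}z^{S_j}\mathbf 1_{E_j}.\tag{5}$$

**Step 4: following one ancestral line.** Condition on $\sigma$, and suppose that stage $j+1$ takes place. The stages at which its item and that item's ancestors are removed are now deterministic. List, in order, all walk steps taken during those stages. Each step is a fresh uniform step, and whether it belongs to the list is known before it is taken. Hence the list, continued by independent steps, defines a simple random walk from $x$.

On $E_j$, all the ancestors are cars, and each listed move starts where the previous one ended. So this walk first leaves $\Omega$ by entering $A$. Before doing so, the only sites of $U$ that it visits are sites revealed in stages $1,\dots,j$, and there are at most $j$ of them. Therefore
$$\mathbb P(E_j\mid\sigma)\le h_j(x).$$
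Since $\mathbb Ez^{S_j}=\beta^j$, (3) follows from (4) and (5).

**Step 5: summing over avalanches.** Average (3) over the uniform choice of $x$ and apply Lemma 5. Since $\sum_j j\beta^j<\infty$,
$$\mathbb E[z^{N'}\mid\text{past}]\le1+\frac b{|U|}\le e^{b/|U|},\qquad b=Cg|\partial A|.$$
Let $U_1,U_2,\dots$ be the unrevealed sets at the starts of the successive avalanches. There are at most $|\Lambda|$ avalanches, and iterating the last bound gives
$$\mathbb E\Big[z^N\exp\Big(-b\sum_i|U_i|^{-1}\Big)\Big]\le1.$$
The sizes $|U_i|$ are strictly decreasing, so $\sum_i|U_i|^{-1}\le1+\log|\Lambda|\le C\log t$. ∎

*Proof of Proposition 4.* After $\Omega$ is stabilized, the configuration is nonpositive on $\Omega$, and its sum over $A$ is $\eta(A)+N$. Now finish stabilizing $\Lambda$. By (2), the final value at each site of $\Omega$ is at least its present value, and the sum over $\Lambda$ does not increase. Hence $\sum_{x\in A}\xi_\infty(x)\le\eta(A)+N$.

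On $\{A\subseteq D\}$ we therefore have $\eta(A)+N\ge0$. It follows that $|\eta(A)|\le(\eta(A)+N)+N$, and so
$$\tfrac\theta2|\eta(A)|\le\theta(\eta(A)+N)+\tfrac\theta2N.$$
By independence, the expectation in the proposition is at most $\mathbb Ee^{\theta\eta(A)}\,\mathbb Ez^N=e^{-I|A|}\,\mathbb Ez^N$. Apply Lemma 6. ∎

## 4. A Faber–Krahn inequality with a boundary penalty

This section is deterministic. Let $P$ be the transition operator of simple random walk, and let $\|\cdot\|$ be the $\ell^2$ norm. For finitely supported $f$, put
$$\mathcal E(f)=\langle f,(1-P)f\rangle=\frac1{2d}\sum_{e}|\nabla_ef|^2,$$
where the sum is over unoriented edges. The coarea formula and Cauchy–Schwarz give, as in Cheeger's inequality,
$$\int_0^\infty|\partial\{f^2>u\}|\,du=\sum_e|\nabla_e(f^2)|\le3d\,\|f\|\,\mathcal E(f)^{1/2}.\tag{6}$$

For finite $D$, let $P_D$ be the restriction of $P$ to $D$. Let $\lambda(D)$ be the smallest eigenvalue of $1-P_D$, with $\lambda(\emptyset)=\infty$.

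For a bounded open set $O\subset\mathbb R^d$, let $\lambda_c(O)$ be the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$. The classical Faber–Krahn inequality says that balls minimize $\lambda_c$ among sets of given volume. Hence
$$I|O|+t\lambda_c(O)\ge\min_rJ_t(r)=\chi.\tag{7}$$

**Lemma 7.** There are $\varepsilon_0,C>0$, depending only on $d$, with the following property. Let $D\subset\mathbb Z^d$ be finite and nonempty, let $\Gamma\ge2^d$, and put
$$Y=\max_{A\subseteq D}\big(|A|-\Gamma|\partial A|\big)\ge0,\qquad\varepsilon=\Gamma\sqrt{\lambda(D)}.$$
If $\varepsilon\le\varepsilon_0$, then there is a nonempty $A\subseteq D$ such that $O=A+(-1,1)^d$ satisfies
$$|O|\le|A|+\Gamma|\partial A|,\qquad |O|+\Gamma|\partial A|\le(1+C\varepsilon)Y,\qquad\lambda_c(O)\le(1+C\varepsilon)\lambda(D).$$

*Proof.* Write $\lambda=\lambda(D)$. Let $f\ge0$ be a principal eigenfunction with $\|f\|=1$, extended by zero outside $D$. For $s\ge0$ put $A_s=\{f>s\}$. By the definition of $Y$,
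$$|A_s|\le Y+\Gamma|\partial A_s|.\tag{8}$$

**Step 1: low levels carry little mass.** Let $s_1=\min\{s\ge0:|A_s|\le2Y\}$ and $f_1=\min(f,s_1)$. For $s<s_1$, (8) gives $|A_s|\le2\Gamma|\partial A_s|$. Integrate over the level sets of $f_1^2$, and use (6) and $\mathcal E(f_1)\le\lambda$. This gives $\|f_1\|\le6d\varepsilon$.

If $Y=0$, then $f_1=f$, which is impossible for small $\varepsilon_0$. So $Y>0$. Put $\delta=\varepsilon/\sqrt{2Y}$, and from now on let $s\in[s_1,s_1+\delta]$. Since $\min(f,s)\le f_1+\delta\mathbf 1_{A_{s_1}}$,
$$\|(f-s)^+\|\ge1-(6d+1)\varepsilon,\qquad\mathcal E((f-s)^+)\le\lambda.\tag{9}$$

**Step 2: choosing a level.** Summing the eigenvalue equation over $A_s$ gives
$$\sum_{e\in\partial A_s}|\nabla_ef|=2d\lambda\sum_{x\in A_s}f(x)\le2d\lambda\sqrt{2Y}.$$
Extend $f$ linearly along edges. Let $m(s)$ be $1/d$ times the total length of the parts of edges on which $f>s$. Exactly $d|A_s|-|\partial A_s|/2$ edges lie inside $A_s$, so $\big|m(s)-|A_s|\big|\le|\partial A_s|$.

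The function $m$ is nonincreasing, and $-m'(s)=\frac1d\sum_{e\in\partial A_s}|\nabla_ef|^{-1}$ for all but finitely many $s$. For such $s$, Cauchy–Schwarz gives
$$|\partial A_s|^2\le2d^2\lambda\sqrt{2Y}\,(-m'(s)).\tag{10}$$

Put $a=300d^2\varepsilon Y$. Suppose that $|A_s|+2\Gamma|\partial A_s|>Y+a$ for every $s\in[s_1,s_1+\delta]$. Together with (8), this gives $a\le3\Gamma|\partial A_s|$ and $|m(s)-Y|\le3\Gamma|\partial A_s|$. By (10),
$$1\le36d^2\varepsilon^2\sqrt{2Y}\;\frac{-m'(s)}{a^2+(m(s)-Y)^2}.$$
Since $m$ is monotone, the integral of the last fraction is at most $\pi/a$. Integrating over $[s_1,s_1+\delta]$ gives $a\le72\pi d^2\varepsilon Y$, a contradiction.

So, for some $s$ in this interval, the set $A=A_s$ satisfies
$$|A|+2\Gamma|\partial A|\le(1+300d^2\varepsilon)Y.\tag{11}$$
It is nonempty by (9).

**Step 3: passing to the continuum.** Up to a null set, $O$ is the union of the cubes $x+[0,1]^d$ that have a corner in $A$. Such a cube with $x\notin A$ contains an edge of $\partial A$, and each edge lies in $2^{d-1}$ cubes. Hence $|O|\le|A|+2^{d-1}|\partial A|$. With (11), this proves the first two inequalities.

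Let $u=(f-s)^+$, and let
$$F(y)=\sum_xu(x)\prod_{i=1}^d(1-|y_i-x_i|)^+$$
be its multilinear interpolation. Then $F\in H^1_0(O)$. Put $w_i=1-\cos k_i$, and let $dk$ be normalized Lebesgue measure on $[-\pi,\pi]^d$. Parseval's identity gives
$$\int F^2=\int|\hat u|^2\prod_i\Big(1-\frac{w_i}3\Big)\,dk\ \ge\ \|u\|^2-\frac d3\,\mathcal E(u),$$
$$\int|\nabla F|^2=\int|\hat u|^2\sum_i2w_i\prod_{j\ne i}\Big(1-\frac{w_j}3\Big)\,dk\ \le\ 2d\,\mathcal E(u).$$
By (9) and $\lambda\le\varepsilon^2$, the Rayleigh quotient of $F$ gives $\lambda_c(O)\le(1+C\varepsilon)\lambda$. ∎

## 5. The upper bound in Theorem 1

Let $D$ again be the filled set. Take $\Gamma=C_0g\log t$, define $Y$ as in Lemma 7, and put
$$W=\max_{A\subseteq D}\Big\{I\big(|A|-\Gamma|\partial A|\big)+\tfrac\theta2|\eta(A)|\Big\}\ \ge\ IY.$$
A finite set is determined by its edge boundary, and at most $n=2d|\Lambda|$ edges meet $\Lambda$. If $C_0$ is large enough, Proposition 4 therefore gives
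$$\mathbb Ee^W\le\sum_{A\subseteq\Lambda}e^{(Cg\log t-I\Gamma)|\partial A|}\le\sum_{A\subseteq\Lambda}n^{-|\partial A|}\le(1+1/n)^n\le e.\tag{12}$$

Suppose that $IY+t\lambda(D)\le2\chi$. Then $\lambda(D)\le CR^{-2}$, so $\varepsilon\le C\Gamma/R\le\varepsilon_0$. Also $\varepsilon\chi\le C\Gamma R^{d-1}\le C\Psi$. The sets $A$ and $O$ of Lemma 7 thus satisfy
$$I|O|+t\lambda_c(O)+I\Gamma|\partial A|\le IY+t\lambda(D)+C\Psi.\tag{13}$$
By (7),
$$IY+t\lambda(D)\ge\chi-C\Psi.\tag{14}$$
This inequality is trivial when $IY+t\lambda(D)>2\chi$, so it always holds.

The symmetric matrix $P_D$ has nonnegative entries, so its norm is $1-\lambda(D)$. Hence
$$\mathbb P(X[0,t]\subseteq D\mid\eta,D)\le|\Lambda|^{1/2}e^{-t\lambda(D)}.\tag{15}$$
Lemma 3(a), together with (15), (14) and (12), now gives
$$\mathbb P(\tau>t)\le|\Lambda|^{1/2}e^{-\chi+C\Psi}\,\mathbb Ee^{W}\le e^{-\chi+C'\Psi}.\qquad∎$$

## 6. The lower bound in Theorem 1

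By Lemma 3(b), it suffices to prove
$$\mathbb P(X[0,t]\subseteq D^0)\ge e^{-\chi-C\Psi}.\tag{16}$$
Throughout this section the origin is empty.

### Dimension one

Choose an odd integer $n$ with $|n-2R|\le1$. Regard the origin as revealed, and reveal site $1$. While some revealed site holds an unparked car, let one such car walk until it reaches an unrevealed site, and reveal that site. Stop once $n$ sites other than the origin have been revealed. The revealed sites always form an interval.

The successive signs are i.i.d., and their partial sums $S_j$ count the unparked cars in the interval for as long as they are positive. If $S_1,\dots,S_n\ge1$, we obtain an interval of $n+1$ sites that contains $0$ and has no vacant spot. By (2), this interval lies in $D^0$. By the ballot theorem, the event has probability at least
$$\frac1n\binom n{(n+1)/2}p^{(n+1)/2}q^{(n-1)/2}\ge cn^{-2}e^{-In}.$$

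Comparison with the sine eigenfunction shows that a walk started anywhere in such an interval stays in it for $t$ steps with probability at least
$$\sin\Big(\frac\pi{n+2}\Big)\cos^t\Big(\frac\pi{n+2}\Big)\ge\frac cn\exp\Big(-\frac{\pi^2t}{8R^2}\Big).$$
Here we used $t\asymp R^3$. Since $v_1=2$ and $\lambda_1=\pi^2/8$, this proves (16).

### Dimensions $d\ge2$

Put $r=R+\sqrt d$.

**Step 1: confining the walk.** Let $\varphi$ be the principal Dirichlet eigenfunction of the Euclidean ball of radius $R$ about $0$, extended by zero. For $u\in[0,1]^d$, the lattice function $f_u(x)=\varphi(x+u)$ is supported in $B(0,r)$. Moreover,
$$\int_{[0,1]^d}\|f_u\|^2\,du=\int\varphi^2,\qquad\int_{[0,1]^d}\mathcal E(f_u)\,du\le\frac1{2d}\int|\nabla\varphi|^2.$$
So $\lambda(B(0,r))\le\lambda_d/R^2$.

Translate this lattice ball so that its principal eigenfunction is maximal at the origin, and call the result $B=B(x_0,r)$. Comparison with that eigenfunction gives
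$$\mathbb P(X[0,t]\subseteq B)\ge(1-\lambda_d/R^2)^t\ge\exp\big(-t\lambda_d/R^2-CR^{d-2}\big).\tag{17}$$
Since $X$ and $D^0$ are independent, it remains to prove
$$\mathbb P(B\subseteq D^0)\ge\exp(-Iv_dR^d-C\Psi).\tag{18}$$

**Step 2: a change of measure.** Let $K=C_1\log t$, with $C_1$ chosen below, and let $B'=B(x_0,r+K)\subseteq\Lambda$. For $x\in B'$ put
$$\ell(x)=r+K-|x-x_0|,\qquad a_x=\frac{K}{4(K+\ell(x))}\le\frac14.$$
Under a new measure $\mathbb Q$, let the sites $x\in B'\setminus\{0\}$ hold cars independently with probabilities $\frac12+a_x$. Everything else keeps its law.

The relative entropy of Bernoulli$(\frac12+a)$ with respect to Bernoulli$(p)$ is at most $I+Ca$ for $0\le a\le\frac14$. Each shell of unit width in $B'$ contains at most $CR^{d-1}$ sites, so $\sum_xa_x\le CKR^{d-1}\log t$. Also $|B'|\le v_dR^d+CKR^{d-1}$. Therefore the relative entropy of $\mathbb Q$ satisfies
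$$\mathcal H(\mathbb Q\,|\,\mathbb P)\le Iv_dR^d+CKR^{d-1}\log t.\tag{19}$$

**Step 3: under $\mathbb Q$, the ball $B$ is filled.** Fix $w\in B$. Put $\ell=\ell(w)>K$ and $V=B(w,\ell)\subseteq B'$. For $x\in V$ we have $\ell(x)\le2\ell$, and hence $a_x\ge a:=K/(12\ell)$.

Call a walk *successful* if it visits $w$ before leaving $V$. Let $h(x)$ be the probability that a walk from $x$ is successful. By symmetry of the Green function, $h(x)=G_V(w,x)/G_V(w,w)$. The expected exit time from $V$ of a walk started at $w$ is at least $\ell^2$. Thus
$$H:=\sum_{x\in V\setminus\{0\}}h(x)\ge\frac{c\,\ell^2}{\log t}-1.$$

We now use the argument of [LBG]. Given $\eta$, attach an independent walk $X^y$, started at $y$, to each spot $y\in V$. Move the cars of $V$ one at a time, each until it parks or leaves $V$. If a car parks at $y\in V$, extend its path by $X^y$. Each $X^y$ is used at most once. By the strong Markov property, the extended paths, stopped on leaving $V$, are therefore independent simple random walks given $\eta$.

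Let $M$ be the number of successful extended paths. Let $M'$ be the number of spots $y$ for which $X^y$ is successful. If $w\notin D^0$, then no car actually reached $w$. Every successful extended path must then use its own successful walk $X^y$, so $M\le M'$.

Under $\mathbb Q$, each of $M$ and $M'$ is a sum of independent Bernoulli variables indexed by $V\setminus\{0\}$. The mean of $M$ is at least $(\frac12+a)H$, and the mean of $M'$ is at most $(\frac12-a)H$. Chernoff's bound, with parameters $-a$ and $a$ respectively, gives
$$\mathbb Q(w\notin D^0)\le\mathbb Q(M\le H/2)+\mathbb Q(M'\ge H/2)\le2e^{-a^2H/2}\le Ce^{-cK^2/\log t}.$$
For large $C_1$, a union bound over $w\in B$ gives $\mathbb Q(B\subseteq D^0)\ge1-1/t$.

Finally, apply the entropy inequality
$$\log\mathbb P(E)\ge-\frac{\mathcal H(\mathbb Q\,|\,\mathbb P)+\log2}{\mathbb Q(E)}$$
to $E=\{B\subseteq D^0\}$. With (19), this proves (18), and so (16). The proof of Theorem 1 is complete. ∎

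## 7. Proof of Theorem 2

We use the quantitative Faber–Krahn inequality of Brasco, De Philippis and Velichkov [BDV]. It states that every nonempty bounded open set $O$ has a ball $B_O$ of the same volume such that
$$\lambda_c(O)\ge\lambda_c(B_O)\Big(1+c\,\frac{|O\triangle B_O|^2}{|O|^2}\Big).\tag{20}$$
For $d=1$ this is elementary, because $\lambda_c(O)$ is the eigenvalue of the longest component of $O$.

Work in the coupling of Lemma 3(a), with the notation of Section 5. Let
$$\mathcal G=\{W+t\lambda(D)\le\chi+C_2\Psi\}.$$
By (12) and (15),
$$\mathbb P(\tau>t,\ \mathcal G^c)\le|\Lambda|^{1/2}e^{1-\chi-C_2\Psi}.$$
By Theorem 1, this is $o(\mathbb P(\tau>t))$ if $C_2$ is large. From now on, fix $(\eta,D)$ in $\mathcal G$, and take $A$ and $O$ from Lemma 7.

**The ball and its density.** By (7) and (13),
$$\Gamma|\partial A|\le C\Psi,\qquad I|O|+t\lambda_c(O)\le\chi+C\Psi.\tag{21}$$
Lemma 7 also gives $|A|\ge|O|-C\Psi$ and $t\lambda(D)\ge t\lambda_c(O)-C\Psi$. By (7), it follows that $I|A|+t\lambda(D)\ge\chi-C\Psi$. On $\mathcal G$ this implies $W\le I|A|+C\Psi$. The definition of $W$ and (21) now yield
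$$Y\le|A|+C\Psi,\qquad|\eta(A)|\le C\Psi.\tag{22}$$

We have $J_t(uR)=Iv_dR^d(u^d+\frac d2u^{-2})$, which has a unique, nondegenerate minimum at $u=1$. Recall that $\Psi=\alpha^2R^d$. So (20) and (21) imply that $B_O$ has radius $(1+O(\alpha))R$ and that $|O\triangle B_O|\le C\alpha R^d$.

Let $B$ be the set of lattice points in the ball of radius $R$ concentric with $B_O$. The set $A+[0,1)^d$ lies in $O$ and covers all but volume $C\Psi$ of it. Replacing the ball by $B+[0,1)^d$ changes it by volume $O(R^{d-1})$. Hence
$$|A\triangle B|\le C\alpha R^d.\tag{23}$$
With (22), this gives $|\eta(B)|\le C\alpha R^d$, which is assertion 1.

**The time spent outside the ball.** Let $E\subseteq D$. The definition of $Y$ gives
$$|A\cup E|\le Y+\Gamma|\partial A|+\Gamma|\partial E|.$$
By (21)–(23), it follows that
$$|E\setminus B|\le\min(|E|,C\alpha R^d)+\Gamma|\partial E|\le CL|\partial E|,\qquad L=\alpha^{1/d}R.$$
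Here we used $\Gamma\le L$ and the lattice isoperimetric inequality $|E|^{1-1/d}\le|\partial E|$ for nonempty $E$.

Let $f$ be supported in $D$. Applying the last bound to the level sets of $f^2$ and using (6), we get $\|f\mathbf 1_{B^c}\|^2\le CL\|f\|\,\mathcal E(f)^{1/2}$. With $\mu=1/(LR)$, this gives
$$\mu\|f\mathbf 1_{B^c}\|^2\le\mathcal E(f)+CR^{-2}\|f\|^2.$$
Put $\psi=(1-\mu\mathbf 1_{B^c})^{-1}$. For large $t$ we have $e^{\mu\mathbf 1_{B^c}}\le\psi\le2$. The last display implies
$$\langle f,P_Df\rangle\le(1+CR^{-2})\langle f,\psi^{-1}f\rangle.$$
Thus the symmetric matrix $\psi^{1/2}P_D\psi^{1/2}$, whose entries are nonnegative, has norm at most $1+CR^{-2}$.

Let $T=\#\{1\le s\le t:X_s\notin B\}$. Then
$$\mathbb E\big[e^{\mu T};\,X[0,t]\subseteq D\mid\eta,D\big]\le\langle\mathbf 1_{\{0\}},(P_D\psi)^t\mathbf 1_D\rangle\le2|\Lambda|^{1/2}e^{Ct/R^2}\le e^{C'R^d}.$$
By Markov's inequality,
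$$\mathbb P\big(\tau>t,\ \mathcal G,\ T>C_3R^d/\mu\big)\le e^{(C'-C_3)R^d}.$$
By Theorem 1, this is $o(\mathbb P(\tau>t))$ if $C_3$ is large. Since $R^d/\mu=\alpha^{1/d}R^{d+2}\asymp\alpha^{1/d}t$, assertion 2 follows. ∎
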